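# Toric Tate resolutions from Nakayama's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Erman attach to each coherent sheaf on a projective toric stack a minimal, exact, free differential module over an exterior algebra, which encodes the cohomology of all twists of the sheaf. We give a simpler proof of their theorem. The Tate resolution is defined by one formula, as a submodule of the BGG transform of the Čech complex, and Nakayama's lemma takes the place of homological perturbation. As an application, we prove their conjecture that the properties in the theorem determine the Tate resolution up to isomorphism.

## 1. The theorem

We follow the conventions of [BE].

**Toric notation.** Let $X$ be a projective toric variety of positive dimension over a field $k$. Its Cox ring $S=k[x_0,\dots,x_n]$ is graded by $A=\operatorname{Cl}(X)$. For a maximal cone $\sigma$ of the fan, let $f_\sigma$ be the product of the variables whose rays are not in $\sigma$. These monomials generate the irrelevant ideal $B$. The toric stack is $\mathcal X=[Z/G]$, where $Z=\operatorname{Spec}S\setminus V(B)$ and $G=\operatorname{Spec}k[A]$. If $X$ is smooth, then $\mathcal X=X$.

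A subset $I\subseteq\{0,\dots,n\}$ is *irrelevant* if $B\subseteq\langle x_i:i\in I\rangle$. The full set is irrelevant, because no cone contains every ray.

**Differential modules.** Let $E=\Lambda_k(e_0,\dots,e_n)$, graded by $A\oplus\mathbb Z$ with $\deg e_i=(-\deg x_i;-1)$. Put
$$\mathfrak m=\langle e_0,\dots,e_n\rangle,\qquad E_I=E/\langle e_i:i\notin I\rangle,\qquad \omega=\operatorname{Hom}_k(E,k).$$
The module $\omega$ is free of rank one. All $E$-modules are graded right modules. The left action is $e_iv=(-1)^{|v|}ve_i$, where $|v|$ is the $\mathbb Z$-degree. The socle of $P$ is $\operatorname{soc}P=\{v\in P:v\mathfrak m=0\}=\underline{\operatorname{Hom}}_E(k,P)$.

A *differential module* is an $E$-module $P$ with an $E$-linear endomorphism $\partial$ of degree $(0;-1)$ such that $\partial^2=0$. It is *minimal* if $\partial P\subseteq P\mathfrak m$. The BGG functor sends a cochain complex $(C,d)$ of graded $S$-modules to the free differential module
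$$\mathbf R(C)=C\otimes_k\omega,\qquad \partial(c\otimes\lambda)=dc\otimes\lambda+(-1)^j\sum_i x_ic\otimes e_i\lambda\quad(c\in C^j),$$
where $C^j_a$ is placed in degree $(a;-j)$. An $S$-module is regarded as a complex in degree $0$.

**The Čech complex.** A coherent sheaf $\mathcal F$ on $\mathcal X$ is a $G$-equivariant coherent sheaf on $Z$. Let $C_{\mathcal F}$ be its alternating Čech complex for the affine cover $\{Z_{f_\sigma}\}$, where $Z_g=\operatorname{Spec}S_g$. It is a bounded complex of graded $S$-modules in degrees $j\ge0$. Each term is a direct sum of modules $\mathcal F(Z_g)$ with $g$ a monomial in $B$. Since $G$ is diagonalizable, the Čech computation of cohomology gives
$$H^j(C_{\mathcal F})_a=H^j(\mathcal X,\mathcal F(a)).\tag{1.1}$$

The Fourier–Mukai transform $\Phi_{\mathcal K}(\mathcal F)$ of [BE, §3.2] is $\mathbf R(C_{\mathcal F})$. Indeed, it is defined by totalizing the maps $d\otimes 1$ and $(-1)^j\sum x_i\otimes e_i$ on the modules $C^j_{\mathcal F}\otimes\omega$.

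**Theorem A** (Brown–Erman [BE, Theorems 1.1, 1.2 and 3.3]). *For every coherent sheaf $\mathcal F$ on $\mathcal X$ there is a differential module $\mathbf T(\mathcal F)$, homotopy equivalent to $\mathbf R(C_{\mathcal F})$, with the following properties.*

1. *It is minimal, exact and free.*
2. *$H^j(\mathcal X,\mathcal F(a))=\underline{\operatorname{Hom}}_E(k,\mathbf T(\mathcal F))_{(a;-j)}$ for all $a\in A$ and $j\in\mathbb Z$.*
3. *If $M$ is a graded $S$-module with $\widetilde M=\mathcal F$ and $H^0_B(M)=0$, then the injection $M\hookrightarrow\bigoplus_aH^0(\mathcal X,\mathcal F(a))$ induces an embedding of differential modules $\mathbf R(M)\hookrightarrow\mathbf T(\mathcal F)$.*
4. *$\mathbf T(\mathcal F)\otimes_EE_I$ is exact for every irrelevant $I$.*

### Previous work

The case of $\mathbb P^n$ is due to Eisenbud, Fløystad and Schreyer [EFS], building on [BGG]. Products of projective spaces were treated by Eisenbud, Erman and Schreyer [EES]. Both constructions use linear resolutions of high truncations, which are not available on general toric varieties.

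The only proof of the general theorem that we know is the one in [BE]. The later treatment of weighted projective stacks in [BE2] relies on it. That proof splits each column of a periodic Čech bicomplex into three parts and applies the homological perturbation lemma [EFS, Lemma 3.5]. The lemma puts a new differential on the vertical homology, given by a series
$$\sum_{j\ge0}\sigma_H(d_{\rm hor}\pi)^jd_{\rm hor}.$$
Minimality and property (3) are then obtained by examining the terms of this series.

### What is new

Choose a graded vector space complement $N$ to the Čech coboundaries. We show that one can take
$$\boxed{\ \mathbf T(\mathcal F)=\{u\in N\otimes\omega:\ \partial u\in N\otimes\omega\}.\ }$$
This is the largest differential submodule of $\mathbf R(C_{\mathcal F})$ contained in $N\otimes\omega$. Its differential is the restriction of $\partial$, so no new differential has to be constructed or analyzed. The socle and the embedding (3) are read off from the definition. Nakayama's lemma shows that this submodule is a direct summand, so it inherits freeness and exactness. The proof needs no perturbation lemma and no result of [BE] or [EFS]. Its only geometric input is (1.1).

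The use of the Čech complex, and the Koszul argument for exactness, come from [BE]. Splitting off contractible summands is a classical principle; see [Kr, Appendix B], and [BD, Theorem 4.1] and [BE1, §4] for differential modules. Passing to the largest subcomplex of a graded subspace is familiar from the definition of intersection chains. Our contribution is the boxed description and the proof it gives.

Section 2 contains the whole proof of Theorem A. Section 3 is a separate application, which proves [BE, Conjecture 7.1].

## 2. Proof of Theorem A

We recall three elementary facts about $E$-modules. None requires finite generation.

- **(E1)** *If $P'\subseteq P$ and $P=P'+P\mathfrak m$, then $P=P'$.* This is Nakayama's lemma: iterate, and use $\mathfrak m^{n+2}=0$.
- **(E2)** *A map to a projective module is bijective if it is bijective modulo $\mathfrak m$.* It is onto by (E1), so it splits, and its kernel vanishes by (E1). Lifting a homogeneous basis modulo $\mathfrak m$ then shows that projective modules are free.
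- **(E3)** *If $P$ is free, multiplication by $e_0\cdots e_n$ identifies $P/P\mathfrak m$ with $\operatorname{soc}P$, up to a degree shift.* This is clear for $P=E$, and the identification commutes with $E$-linear maps. So a free differential module is minimal exactly when $\partial$ kills its socle.

**Lemma 1.** *Let $C$ be any complex of graded $S$-modules. Choose a decomposition $C=N\oplus dC$ of bigraded vector spaces, and put*
$$D=\mathbf R(C),\qquad U=N\otimes\omega,\qquad T=\{u\in U:\partial u\in U\}.$$
*Then $D$ is the direct sum of the differential module $T$ and a contractible one. Moreover, $T$ is free and minimal, and $\operatorname{soc}T=N\cap\ker d\cong H(C)$.*

*Proof.* The submodule $T$ is stable under $\partial$ because $\partial^2=0$.

Modulo $\mathfrak m$, the pair $(D,\partial)$ becomes $(C,d)$ and $U$ becomes $N$. Applying $d$ to $C=N+dC$ gives $dC=dN$, so $C=N+dN$. By (E1),
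$$D=U+\partial U.$$
Thus the map $U\to D/U$ induced by $\partial$ is onto. Its kernel is $T$, and its target $D/U\cong dC\otimes\omega$ is free. Hence $U=T\oplus W$, where $\partial$ maps $W$ isomorphically onto $D/U$. In other words, $\partial$ is injective on $W$ and
$$D=T\oplus(W\oplus\partial W).$$
The second summand is contractible, since $\partial\colon W\to\partial W$ is an isomorphism. The first is free by (E2).

The socle of $(D,\partial)$ is $(C,d)$, and the socle of $U$ is $N$. Since $N\cap dC=0$,
$$\operatorname{soc}T=\{c\in N:dc\in N\}=N\cap\ker d.$$
This is a complement to $dC$ in $\ker d$, so it maps isomorphically onto $H(C)$. It is killed by $\partial$, so $T$ is minimal by (E3). ∎

*Proof of Theorem A.* Apply Lemma 1 to $C=C_{\mathcal F}$ and set $\mathbf T(\mathcal F)=T$. Then $T$ is minimal, free and homotopy equivalent to $D=\mathbf R(C_{\mathcal F})$. Property (2) follows from (1.1).

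For (3), the injection $M\hookrightarrow H^0(C)\subseteq C^0$ makes $\mathbf R(M)$ a differential submodule of $D$. There are no coboundaries in degree $0$, so $C^0\subseteq N$. Thus $\mathbf R(M)$ lies in $U$. Being stable under $\partial$, it lies in $T$.

For (4), it suffices to show that $D\otimes_EE_I$ is exact, since $T\otimes_EE_I$ is a direct summand of it. Filter $D\otimes_EE_I$ by Čech degree. The filtration is finite, and its quotients are, up to shifts, direct sums of Koszul complexes
$$\Big(\mathcal F(Z_g)\otimes_kE_I,\ \pm\sum_{i\in I}x_i\otimes e_i\Big),$$
with $g$ a monomial in $B$. Since $I$ is irrelevant, some $x_l$ with $l\in I$ divides $g$, and so acts invertibly on $\mathcal F(Z_g)$. Let $\iota_l$ be the contraction operator on $E_I$, so that $\iota_le_i+e_i\iota_l=\delta_{il}$. Then $\pm x_l^{-1}\otimes\iota_l$ is a $k$-linear contracting homotopy of this Koszul complex. This proves (4).

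Taking $I=\{0,\dots,n\}$ gives the exactness in (1). ∎

**Independence of choices.** A homotopy equivalence between minimal free differential modules is bijective modulo $\mathfrak m$, hence an isomorphism by (E2). So $\mathbf T(\mathcal F)$ is independent of $N$ up to isomorphism, and it is isomorphic to the module constructed in [BE].

**Example.** The nonlinear terms of the Tate differential are already present in the boxed formula. For $\mathcal O_{\mathbb P^1}$ we have $C^0=S_{x_0}\oplus S_{x_1}$, $C^1=S_{x_0x_1}$ and $d(u,v)=v-u$. Let $N$ be spanned by $C^0$ and the monomials $x_0^{-p}x_1^{-q}\in C^1$ with $p,q\ge1$. For $\lambda\in\omega$, the element
$$t=(x_0x_1)^{-1}\otimes\lambda+(0,x_1^{-1})\otimes e_0\lambda-(x_0^{-1},0)\otimes e_1\lambda$$
satisfies $\partial t=-(1,1)\otimes e_0e_1\lambda$. Hence $t\in T$, and we recover the quadratic map from $H^1(\mathcal O(-2))\otimes\omega$ to $H^0(\mathcal O)\otimes\omega$.

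## 3. Application: the four properties determine the Tate resolution

Brown and Erman conjectured that (1)–(4) characterize $\mathbf T(\mathcal F)$ up to isomorphism [BE, Conjecture 7.1]. They proved this for generalized weighted projective stacks and for products of projective spaces [BE, Theorems 3.7 and 3.10]. We know of no earlier proof in general. Ours uses the fact that Lemma 1 has no boundedness hypothesis.

Let $\Gamma=\bigoplus_aH^0(\mathcal X,\mathcal F(a))$. Since $Z$ is quasi-affine, $\mathcal F(Z_g)=\Gamma_g$ for each monomial $g\in B$, and $M=\Gamma$ satisfies the hypotheses of (3).

**Theorem B.** *Let $P$ be a differential module that satisfies (1), (2) and (4) and admits an embedding $\mathbf R(\Gamma)\hookrightarrow P$. Then $P\cong\mathbf T(\mathcal F)$. In (2), only the equality of dimensions is needed.*

For a complex $Y$ of graded $S$-modules, write $T(Y)$ for a module given by Lemma 1.

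**Lemma 2.** *Let $P$ be minimal and free. If a morphism $P\to\mathbf R(Y)$ restricts to a quasi-isomorphism $\operatorname{soc}P\to Y$ on socles, then $P\cong T(Y)$. In particular, a quasi-isomorphism $Y'\to Y$ gives $T(Y')\cong T(Y)$.*

*Proof.* Compose with the projection $\mathbf R(Y)\to T(Y)$, which is a homotopy equivalence. The composite is a quasi-isomorphism on socles. Both socles have zero differential, so it is bijective on socles, and it is an isomorphism by (E2) and (E3). For the last claim, use $T(Y')\subseteq\mathbf R(Y')\to\mathbf R(Y)$. ∎

We also need the left adjoint of $\mathbf R$ and a standard Koszul computation (compare [BGG] and [EFS, §2]). We include the proofs.

For a differential module $P$, let $\mathbf L(P)=S\otimes_kP$, with $P_{(a;-j)}$ in cohomological degree $j$ and internal degree $a$. Its differential is
$$d=1\otimes\partial-\kappa,\qquad\kappa=\sum_ix_i\otimes e_i.$$
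Degree-preserving $k$-linear maps $\alpha\colon P\to Y$ correspond bijectively to $S$-linear maps $\mathbf L(P)\to Y$, and also to $E$-linear maps $P\to\operatorname{Hom}_k(E,Y)=\mathbf R(Y)$. In terms of the left action, the differential of $\mathbf R(Y)$ is $d+\sum x_ie_i$. So in both cases, commuting with the differentials means
$$\alpha(\partial v)=d\alpha(v)+\sum_ix_i\alpha(e_iv).$$
This gives a unit $P\to\mathbf{RL}(P)$ and a counit $\mathbf{LR}(Y)\to Y$. On socles, the unit is $v\mapsto1\otimes v$.

**Lemma 3.** *If $P$ is free, then $\operatorname{soc}P\to\mathbf L(P)$, $v\mapsto1\otimes v$, is a quasi-isomorphism of complexes of vector spaces.*

*Proof.* We show that the quotient is exact. The complex $(S\otimes P,\kappa)$ is a direct sum of Koszul complexes on $x_0,\dots,x_n$, so its homology is $1\otimes\operatorname{soc}P$.

Suppose $dy\in1\otimes\operatorname{soc}P$. Let $y_p$ be the component of $y$ of highest ordinary polynomial degree $p$. Then $\kappa y_p=0$. If $p>0$, write $y_p=\kappa z$ with $z$ of polynomial degree $p-1$, and replace $y$ by $y+dz$. This lowers $p$. When $p=0$, the equation $\kappa y=0$ says that $y\in1\otimes\operatorname{soc}P$. ∎

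In particular, the counit $\mathbf{LR}(Y)\to Y$ is a quasi-isomorphism, since it is a left inverse of the map $Y=\operatorname{soc}\mathbf R(Y)\to\mathbf{LR}(Y)$.

*Proof of Theorem B.* Put $Y=\mathbf L(P)$. Lemmas 2 and 3 give $P\cong T(Y)$ and $H(Y)\cong\operatorname{soc}P$. By (2),
$$\dim_kH^j(Y)_a=\dim_kH^j(\mathcal X,\mathcal F(a)).\tag{3.1}$$

Let $\check C=C_{\mathcal O}$. From now on, unadorned tensor products are over $S$. By Lemma 2 it suffices to show that the three maps
$$C_{\mathcal F}=\check C\otimes\Gamma\ \longleftarrow\ \check C\otimes\mathbf{LR}(\Gamma)\ \longrightarrow\ \check C\otimes Y\ \longleftarrow\ Y$$
are quasi-isomorphisms. They are induced by the counit, the given embedding, and the augmentation $S\to\check C$.

Call a complex $Q$ *negligible* if every localization $Q_{f_\sigma}$ is exact. In that case $\check C\otimes Q$ is exact, by the finite filtration by Čech degree.

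*The first map.* The cone of the counit is exact, hence negligible.

*The second map.* We show that $\psi\colon\mathbf{LR}(\Gamma)\to Y$ has negligible cone. The groups $H^j(\mathcal X,\mathcal F(a))$ are the cohomology groups of the coherent pushforward of $\mathcal F(a)$ to the projective variety $X$. In particular they are finite dimensional. By Lemma 3, $H(\psi)$ is the injection $\Gamma=\operatorname{soc}\mathbf R(\Gamma)\to\operatorname{soc}P$. By (3.1), its image is all of $H^0(Y)$. It remains to show that $H^j(Y)_{f_\sigma}=0$ for $j\ne0$.

Let $h$ be the class of an ample torus-invariant Cartier divisor on $X$. The vertex of its polytope corresponding to $\sigma$ gives a monomial $g_\sigma\in S_h$ involving exactly the variables of $f_\sigma$ [CLS, §6.1]. For fixed $a$ and $j\ne0$, Serre vanishing and (3.1) give $H^j(Y)_{a+mh}=0$ for $m\gg0$. So a power of $g_\sigma$, and hence a power of $f_\sigma$, kills $H^j(Y)_a$.

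*The third map.* We use the standard link between Koszul homology and local cohomology. Let $Q$ be the cone of $Y\to\check C\otimes Y$. It is negligible, because $S\to\check C$ becomes a homotopy equivalence after inverting any $f_\sigma$.

Let $K_I$ be the Koszul complex on $\{x_i:i\in I\}$, with $K_\varnothing=S$. Suppose $I$ is irrelevant. Up to shift, $Y\otimes K_I\cong\mathbf R(Y)\otimes_EE_I$. This is exact by (4), since $\mathbf R(Y)$ is isomorphic to the direct sum of $P$ and a contractible module. The complex $\check C\otimes Y\otimes K_I$ is also exact, since $S_g\otimes K_I$ is contractible for every monomial $g\in B$. Therefore $Q\otimes K_I$ is exact for every irrelevant $I$.

Suppose $Q$ is not exact, and choose $I$ maximal such that $H=H(Q\otimes K_I)\ne0$. Then $I$ is not irrelevant, so some $f_\sigma$ is a product of variables $x_l$ with $l\notin I$. The cone of such an $x_l$ on $Q\otimes K_I$ is $Q\otimes K_{I\cup\{l\}}$, which is exact by maximality. So each of these variables acts bijectively on $H$. Hence
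$$H=H_{f_\sigma}=H(Q_{f_\sigma}\otimes K_I)=0,$$
a contradiction. Thus $Q$ is exact, and $P\cong T(Y)\cong T(C_{\mathcal F})=\mathbf T(\mathcal F)$. ∎
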